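# Optimal Stokes efficiency of an inertial ratchet with inhomogeneous friction and an asymmetric potential

Claude

*Autonomous unpublished manuscript*

**Abstract.** The efficiency of a sinusoidally driven inertial ratchet with a space dependent friction coefficient and an asymmetric potential is optimised analytically at low temperature. For every sinusoidal friction profile the stationary Stokes efficiency is shown to be at most $1-(8\gamma_0^2S^2+o(1))/\ln^2(1/T)$, where $\gamma_0$ is the mean friction and $S$ is an explicit integral. The bound is attained on an explicit range of friction profiles, which includes underdamped wells. The efficiency can therefore be brought arbitrarily close to one. A suitable combination of inhomogeneity and asymmetry is proved to be strictly better than either alone, even when each ratchet is optimised separately.

## I. Introduction

A Brownian particle in a periodic potential can drift under a force of zero mean if reflection symmetry is broken [1]. The symmetry may be broken by the potential (*asymmetric ratchet*) or by a periodic friction coefficient that is out of phase with it (*inhomogeneous ratchet*).

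Saikia [2] simulated both ratchets with inertia, together with a *combination ratchet* containing both ingredients. At the parameters tested, the combination had the largest current and efficiency. This leaves open what the optimum combination is, how efficient it can be, and whether it still wins when its competitors are optimised too.

The reported efficiencies of such ratchets are numerical. Inhomogeneous ratchets under symmetric driving give a few per cent [3], and remain far below homogeneous ones in later work [4]. Parameter searches in homogeneous systems give more than 0.6 for a SQUID ratchet [5] and about 0.75 for a potential with three harmonics [6]. The latter is the largest value known to us for a sinusoidally rocked inertial ratchet at positive temperature.

Three earlier ideas are close to ours. Sokolov [7] showed that a noiseless overdamped ratchet can work almost reversibly if the waveform is tailored to the potential and synchronised with the particle. Trajectories that follow an unstable equilibrium, called canards, are known to form attracting cycles in slowly driven first order equations on a circle [8,9]. Noise is known to destroy such delayed escape unless it is exponentially weak [10].

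In this work we keep the sinusoidal drive, the inertia and the noise of Ref. [2], and determine the low temperature optimum in the stationary state, including its exact constant. As in Ref. [2], performance is measured by the Stokes efficiency [11,12]

$$\eta_S=\frac{\bar v^2}{|\langle v^2\rangle-T|},\qquad \bar v=\langle v\rangle ,$$

where the averages are over the noise and the phase of the drive. We write $\sigma^2=\langle v^2\rangle-\bar v^2$ and $\ell=\ln(1/T)$.

## II. The model

In dimensionless units the model of Ref. [2] is

$$dx=v\,dt,\qquad dv=[-\gamma(x)v+f(x)+F(t)]\,dt+g(x)\,dW,\tag{1}$$

$$f=\cos x+2b\cos2x,\quad F=F_0\cos\omega t,\quad \gamma=\gamma_0[1-\lambda\sin(x+\phi)],\quad g=\sqrt{2T\gamma}.$$

Here $W$ is a Wiener process, $\gamma_0>0$ and $0\le\lambda<1$. Put $\gamma_\pm=\gamma_0(1\pm\lambda)$. A stationary state is an invariant law of $x$ modulo $2\pi$, $v$ and the drive phase. One exists because friction confines the velocity, and our results hold for any such law.

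Fix the friction profile and any $K\ge2$. An operating point $(b,F_0,\omega)$ is *admissible* if

$$|b|\le K,\qquad 0\le F_0\le K,\qquad \omega>0,\qquad |\bar v|\ge T^{1/3}.$$

The last condition keeps the drift above the thermal speed, so that the denominator of $\eta_S$ cannot be small through cancellation. Let $\eta^*(T)$ be the supremum of $\eta_S$ over admissible points, or zero if there are none. Positive constants $C,c$ never depend on $T$ or on the operating point.

We need three elementary tools.

**Velocity bounds.** Let $v_0=(1+3K)/\gamma_-$ and $\psi=(|v|-v_0)_+^2$. Itô's formula gives $\frac{d}{dt}\mathbb E\psi\le-2\gamma_-\mathbb E\psi+2\gamma_+T$. Hence, at every phase of a stationary state,

$$\mathbb E[1+v^2;\ |v|>v_0+1]\le CT.\tag{2}$$

For $M(t)=\int_{t_0}^tg(x)\,dW$, Doob's inequality gives

$$\mathbb P\Big(\sup_{[t_0,t_0+L]}|M|>m\Big)\le CTL/m^2.\tag{3}$$

In terms of $p=v-M$, Eq. (1) reads

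$$\dot x=p+M,\qquad \dot p=-\gamma(x)(p+M)+f(x)+F.\tag{4}$$

If $|v(t_0)|\le v_0+1$, then $|p|\le v_0+1$ and $|v|\le v_0+2$ for as long as $|M|\le1$.

**Liénard variables.** With $\Gamma'=\gamma$ and $y=p+\Gamma(x)$,

$$\dot x=y-\Gamma(x)+M,\qquad \dot y=f(x)+F.\tag{5}$$

**Local growth rate.** At $b=0$ the Jacobian of Eq. (5) and the largest real part of its eigenvalues are

$$J(x)=\begin{pmatrix}-\gamma(x)&1\\-\sin x&0\end{pmatrix},\qquad \mu(x)=\tfrac12\,\mathrm{Re}\Big[\sqrt{\gamma(x)^2-4\sin x}-\gamma(x)\Big].$$

The rate $\mu$ is negative in the well $(0,\pi)$ and positive on the barrier $(\pi,2\pi)$. On a neighbourhood of $[\pi,2\pi]$ the eigenvalues $\mu>\nu$ are real and smooth, with $\nu\le-\gamma_-/2$ and $\mu-\nu\ge\gamma_-/2$. There $J$ is diagonal in the coordinates

$$P=z_2+\mu z_1,\qquad Q=z_2+\nu z_1\tag{6}$$

of a vector $z$. The quantity that controls the optimum is

$$S=\int_\pi^{2\pi}\mu(x)\,dx .$$

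## III. Analytical results

The first theorem holds at every damping, including the value $\gamma_0=0.12$ of Ref. [2].

**Theorem 1.** *Let $T\to0$ along admissible points for which $(1-\eta_S)\ell^2$ is bounded above. Then*

$$F_0\to1,\qquad |\bar v|/\omega\to1,\qquad b/\bar v\to\gamma_0/2,\qquad \liminf|\bar v|\,\ell\ge2S,$$

*and $\liminf(1-\eta_S)\ell^2\ge8\gamma_0^2S^2$.*

**Theorem 2.** *Suppose that*

$$\text{(H1)}\quad\int_0^{2\pi}\mu\,dx<0,\qquad\qquad\text{(H2)}\quad\gamma(x)^2>1+\sin x\ \text{ for all }x.$$

*Then*

$$\eta^*(T)=1-\frac{8\gamma_0^2S^2+o(1)}{\ln^2(1/T)}\qquad(T\to0).\tag{7}$$

*More precisely, fix a sufficiently small $\epsilon>0$ and put $\omega=2(S+\epsilon)/\ell$. For small $T$ there are*

$$b=\tfrac12\gamma_0\omega+O(\omega^2),\qquad F_0=1+\gamma_0\lambda\omega\sin\phi+O(\omega^2)\tag{8}$$

*for which $\bar v=\omega+O(\omega^3)$ and $\eta_S=1-2\gamma_0^2\omega^2+O(\omega^3)$.*

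Section V shows that both conditions hold if $\cos\phi\ge0$ and $\gamma_0(1-\lambda)>\sqrt2$. Critical damping at the bottom of a well is $\gamma=2$, so underdamped wells are included.

The mechanism is as follows. At $F_0=1$ and $b=0$ the total force vanishes along the line $x=\pi+\omega t$, and a particle following this line has almost uniform velocity. Slower motion is more efficient, but it keeps the particle longer on the barrier, where noise is amplified by $e^{S/\omega}$. The optimum is the slowest motion that the noise permits.

We prove Theorem 1 here and Theorem 2 in Section IV. Both use the following estimate of the amplification.

**Lemma 1.** *For each $\epsilon>0$ there are $\rho,C>0$ with the following property. Let $|b|\le\rho$, $T\le1$ and $L\ge1$. Let $X:[0,L]\to[\pi,2\pi]$ be a nonrandom path with Lipschitz constant at most $\rho$. For any initial phase and any initial point with $|v(0)|\le v_0+2$,*

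$$\mathbb P(|x-X|\le\rho\text{ on }[0,L])\le\frac{C}{\sqrt T}\exp\Big(-\int_0^L[\mu(X)-\epsilon]\,dt\Big)+CTL.$$

*Proof.* Write $W(t)=\zeta\min(t,1)+w(t)$, where $\zeta=W(1)$ is a standard Gaussian independent of $w$. Outside an event of probability $CTL$, both $\sqrt T|\zeta|$ and $\sqrt T\sup|w|$ are at most $\rho$. Fix such a $w$.

Since $x$ is differentiable, we may integrate the noise term by parts. The variable $\tilde y=v+\Gamma(x)-g(x)w$ then obeys

$$\dot x=v=\tilde y-\Gamma(x)+g(x)w,\qquad \dot{\tilde y}=f(x)+F-g'(x)wv+\zeta g(x)\mathbf 1_{t<1}.$$

For small $\rho$ the velocity is uniformly bounded, because $v-gw$ is damped at the rate $\gamma+g'w\ge\gamma_-/2$ and has bounded forcing.

Suppose that two values $\zeta>\zeta'$ in the allowed range both keep $x$ in the tube. The difference $z$ of the two solutions satisfies $z(0)=0$ and

$$\dot z=[J(X)+O(\rho)]z+(0,k)^{\mathsf T},\qquad k=(\zeta-\zeta')g(x)\mathbf 1_{t<1}\ge0.$$

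Use the coordinates (6) at the point $X(t)$. Their time dependence adds another $O(\rho)$ to the matrix. The pair $2P+Q$, $2P-Q$ solves a linear system with positive off-diagonal entries $(\mu-\nu)/2+O(\rho)$ and nonnegative sources $3k$, $k$. Both components therefore stay nonnegative, so $|Q|\le2P$.

For small $\rho$ it follows that $\dot P\ge(\mu-\epsilon)P+k$. Hence

$$C\ge P(L)\ge c\sqrt T\,(\zeta-\zeta')\exp\int_0^L[\mu(X)-\epsilon]\,dt.$$

This bounds the diameter of the set of successful $\zeta$. The Gaussian density is bounded, and averaging over $w$ completes the proof. ∎

*Proof of Theorem 1.* The reflection $x\to\pi-x$, with a half period shift of the drive, reverses $\bar v$, $b$ and $\phi$ and preserves $S$. We may therefore assume $u:=\bar v>0$. Since $T/u^2\le T^{1/3}$, the hypothesis gives

$$\sigma/u\le C/\ell,\qquad 1-\eta_S=(1+o(1))\,\sigma^2/u^2+O(T^{1/3}).\tag{9}$$

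*Step 1: energy balance.* Stationarity gives $\langle\gamma v^2\rangle=T\langle\gamma\rangle+\langle F(v-u)\rangle$. It also gives $\langle\gamma v\rangle=\gamma_0u$, because $\gamma-\gamma_0$ is the derivative of a periodic function. Thus $\langle\gamma v^2\rangle=\gamma_0u^2+\langle\gamma v(v-u)\rangle$. By the Cauchy–Schwarz inequality,

$$\gamma_0u^2\le F_0\sigma/\sqrt2+\gamma_+\sigma\sqrt{u^2+\sigma^2}+\gamma_+T.$$

The last two terms are $o(u^2)$, so

$$F_0\,\sigma/u\ge(\sqrt2\gamma_0-o(1))\,u.\tag{10}$$

In particular $u\to0$.

*Step 2: the drive must cancel the potential force.* Start in the stationary state, with $x(0)=x_0\in[0,2\pi)$ and a uniformly distributed drive phase $\vartheta$. For $s=ut\in[0,4\pi]$ write $x=\theta+e(s)$, where $\theta=x_0+s$. Then $e(0)=0$ and

$$\mathbb E\int_0^{4\pi}e'(s)^2ds=4\pi\sigma^2/u^2.$$

So $\sup|e|\to0$ in probability. By Eq. (3), $\sup|M|\le T^{1/6}$ with probability tending to one.

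For each small $T$ select one sample path with this bound on $M$ and with $\int e'^2\le8\pi\sigma^2/u^2$. Put $\Omega=\omega/u$. Along a subsequence, $x_0$, $\vartheta$, $b$, $F_0$ and $\Omega\in[0,\infty]$ converge. On the selected paths $y=\Gamma(\theta)+o(1)$ in $L^2(0,4\pi)$. The second equation of (5) therefore gives, as distributions in $s$,

$$u^{-1}\big[f(\theta+e)+F_0\cos(\Omega s+\vartheta)\big]\to\gamma(\theta).\tag{11}$$

In particular, the limiting parameters satisfy

$$\cos\theta+2b\cos2\theta+F_0\cos(\Omega s+\vartheta)=0,$$

with the last term absent if $\Omega\to\infty$. Distinct frequencies are linearly independent. Hence $\Omega\to1$, $F_0\to1$, $b\to0$ and $\vartheta-x_0\to\pi$ modulo $2\pi$. Every subsequence has such a further subsequence, so these limits hold along the whole sequence.

*Step 3: noise forbids slow motion.* Suppose that $u\ell\le2(S-a)$ along a subsequence, with $a>0$. Let $t_1<2\pi/u$ be the first time at which $x_0+ut=\pi$ modulo $2\pi$. With probability tending to one, $|v(t_1)|\le v_0+2$ and $x$ stays within any fixed distance of $x_0+ut$ during $[t_1,t_1+\pi/u]$.

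Apply the Markov property at $t_1$ and Lemma 1 with $\pi\epsilon<a$. The same probability is at most

$$C\exp\big[\ell/2-(S-\pi\epsilon)/u\big]+CT/u,$$

which tends to zero. This contradiction shows that $\liminf u\ell\ge2S$. Equations (9) and (10), with $F_0\to1$, now give $\liminf(1-\eta_S)\ell^2\ge8\gamma_0^2S^2$.

*Step 4: the value of $b$.* By Eq. (9) and Step 3, $\sigma\le Cu^2$. On the selected paths $e/u$ is thus bounded in $H^1$, and along a subsequence it converges uniformly to a continuous function $q$. Expanding Eq. (11) gives

$$u^{-1}\big[\cos\theta+2b\cos2\theta+F_0\cos(\Omega s+\vartheta)\big]\to\gamma(\theta)+q(s)\sin\theta .$$

Add this relation to its translate by $\pi$. For some numbers $c_T$, on $(0,3\pi)$,

$$\frac{4b}{u}\cos2\theta+c_T\cos\Big(\Omega s+\vartheta+\frac{\pi\Omega}2\Big)\to2\gamma_0+[q(s)-q(s+\pi)]\sin\theta .$$

The two functions on the left converge uniformly to the linearly independent functions $\cos2\theta$ and $\sin\theta$. Their coefficients therefore converge, and the limit is an identity between continuous functions. Evaluating it at a zero of $\sin\theta$ gives $4b/u\to2\gamma_0$. ∎

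## IV. Characterisation of the optimal ratchet current

We first construct a noiseless trajectory of almost uniform velocity. We then show that the stationary state concentrates on it. From now on $\theta=\pi+\omega t$, so that $F=-F_0\cos\theta$.

The first lemma is the standard estimate for slowly varying linear systems.

**Lemma 2.** *For each $\epsilon>0$ there are $\rho_0,C>0$ such that, if $\omega\le\rho_0$ and $\|B(t)-J(\theta)\|\le\rho_0$, the propagator of $\dot z=Bz$ from $t'$ to $t\ge t'$ has norm at most $C\exp\int_{t'}^t[\mu(\theta)+\epsilon]\,dt$.*

*Proof.* Unitary triangularisation gives $\|e^{LJ(x)}\|\le(1+CL)e^{L\mu(x)}$. Fix $L$ with $1+CL\le e^{\epsilon L/2}$. By uniform continuity, for small $\rho_0$ the claimed bound holds with constant one on every interval of length $L$. Multiply these bounds; the leftover interval contributes $C$. ∎

**Lemma 3.** *Fix $\delta\in(0,\pi/8)$. For small $\omega$ there are $b,F_0$ satisfying Eq. (8) and a noiseless solution $x^*$ on $2\delta\le\theta\le5\pi/2$ such that*

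$$x^*=\theta+O(\omega),\qquad \dot x^*=\omega-2\gamma_0\omega^2\cos\theta+O(\omega^3).\tag{12}$$

*Proof.* Substitute

$$\hat x=\theta+\sum_{k=1}^4\omega^kx_k(\theta),\qquad b=\sum_{k=1}^4\omega^kb_k,\qquad \hat F_0=1+\sum_{k=1}^4\omega^ka_k$$

into the noiseless equation. At order $k$ we obtain

$$x_k\sin\theta=2b_k\cos2\theta-a_k\cos\theta-r_k(\theta).$$

Here $r_k$ is a trigonometric polynomial fixed by the lower orders, and $r_1=\gamma$. Choose $4b_k=r_k(0)+r_k(\pi)$ and $2a_k=r_k(\pi)-r_k(0)$. The right side then vanishes at $0$ and $\pi$, so $x_k$ is a trigonometric polynomial. In particular,

$$b_1=\gamma_0/2,\qquad a_1=\gamma_0\lambda\sin\phi,\qquad x_1=\gamma_0(\lambda\cos\phi-2\sin\theta).$$

The function $\hat x$ satisfies Eq. (12) and solves the equation up to $O(\omega^5)$.

Now put $F_0=\hat F_0+a$ with $|a|\le\omega^{9/2}$. Take the exact solution with the same position and velocity as $\hat x$ at $\theta=2\delta$. Its deviation $z$ from $\hat x$ in Liénard variables obeys

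$$\dot z=[J(\theta)+O(\omega+|z|)]z+\big(0,\,-a\cos\theta+O(\omega^5)\big)^{\mathsf T}.$$

It suffices to find $a$ for which $z=O(\omega^3)$ throughout. We do this by shooting.

Fix $\delta_0\in(0,\pi/4)$ so that the coordinates (6) apply on $I=[\pi-\delta_0,2\pi+\delta_0]$. Before $I$, $\mu$ is bounded above by a negative constant, and Lemma 2 gives $z=O(\omega^{9/2})$. On $I$, for as long as $|z|\le\omega^{11/4}$, the bound $\nu\le-\gamma_-/2$ gives $Q=O(\omega^{15/4})$. Consequently

$$\dot P=[\mu(\theta)+O(\omega)]P-a\cos\theta+O(\omega^{19/4}).\tag{13}$$

Up to $\theta=\pi$ we have $\mu\le0$, so Gronwall's inequality gives $P=O(\omega^{7/2})$.

On $[\pi,2\pi]$ put $R=\omega^3e^{-A(\theta-\pi)}$, where $A$ exceeds the constant in the $O(\omega)$ term of Eq. (13). Here $\mu\ge0$, so $\frac d{dt}(|P|-R)>0$ at a first contact $|P|=R$. The values of $a$ for which $P$ first exits through $+R$ before $\theta=2\pi$ therefore form an open set. The same is true for $-R$, and the two sets are disjoint.

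The value $a=\omega^{9/2}$ belongs to the first set. To see this, let $\Phi(t)$ be the integral from $0$ to $t$ of the bracket in Eq. (13); recall that $t=0$ means $\theta=\pi$. At $\theta=\pi-\delta_0$ we have $Pe^{-\Phi}=O(ae^{-c/\omega})$. The source in Eq. (13) exceeds $a/2$ up to $\theta=5\pi/4$. Hence $Pe^{-\Phi}$ increases, and it gains at least $ca$ during $-1\le t\le0$. Thus $P\ge\frac12ca\,e^{\Phi}$ for $t\ge0$, which forces an exit through $+R$ before $\theta=5\pi/4$. Likewise $a=-\omega^{9/2}$ belongs to the second set.

An interval is connected, so some $a$ belongs to neither set. For this $a$, $z=O(\omega^3)$ up to $\theta=2\pi$. Equation (13) with $\mu\le0$ extends the bound to the end of $I$, and Lemma 2 extends it to $5\pi/2$. ∎

The next lemma controls all other trajectories. A particle either follows the moving barrier top for more than half a period, or it is captured by the well.

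**Lemma 4.** *Assume (H2) and Eq. (8). Fix $\delta\in(0,\pi/8)$ and $\rho\in(0,1)$. For small $\omega$, every solution of Eq. (4) on $-\pi\le\theta\le2\delta$ with $|p|\le v_0+1$ and $|M|\le\omega^3$ satisfies one of the following, with $x$ taken modulo $2\pi$:*

*(i) $x$ is within $\rho$ of $-|\theta|$ for all $\theta\in[-\pi+\rho,\delta]$;*

*(ii) $|x-2\delta|+|p|\le\rho$ at $\theta=2\delta$.*

*Proof.* We use comparison curves, a classical device for the damped pendulum [13]. Put

$$h_+=2|\cos(x/2)|,\qquad h_-=2|\sin(x/2)|,\qquad \kappa=\min_x\big[\gamma(x)-\sqrt{1+\sin x}\,\big]>0.$$

Note that $\sin(x/2)+\cos(x/2)\le\sqrt{1+\sin x}$.

*Step 1: a trapping region.* Let

$$D_\omega=\{0\le x\le\pi,\ \ -h_-+\omega^2\le p\le h_+-\omega^2\},$$

and let $\theta\in[-\pi+\rho,2\delta]$. On the upper edge, the identity $1+\cos x=h_+\cos(x/2)$ gives

$$\tfrac d{dt}(p-h_+)\le-\kappa h_+-(1+\cos\theta)+O(\omega)<0.$$

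On the lower edge we use $f+F\ge-h_-\sin(x/2)-4b\sin^2x+1+2b-F_0$. By Eq. (8), $1+2b-F_0=\gamma(0)\omega+O(\omega^2)$. Since $\sin^2x\le h_-$,

$$\tfrac d{dt}(p+h_-)\ge(\kappa-4b)h_-+\gamma(0)\omega+O(\omega^2)>0.$$

Finally, $\dot x>0$ on the side $x=0$ and $\dot x<0$ on the side $x=\pi$. So a solution that enters $D_\omega$ in this range of $\theta$ remains there until $\theta=2\delta$.

*Step 2: the frozen dynamics.* Fix $\theta$. Consider a solution of

$$\ddot x+\gamma(x)\dot x=\cos x-\cos\theta\tag{14}$$

whose velocity is bounded for all real $t$. Its energy $E=v^2/2-\sin x+x\cos\theta$ obeys $\dot E=-\gamma v^2$. We claim that

$$-h_-(x)\le v\le h_+(x).\tag{15}$$

On the curve $v=h_+>0$ we have $\frac d{dt}(v-h_+)\le-\kappa h_+<0$. At $(x,v)=(\pi,0)$, either $\dot v<0$ or the point is an equilibrium. So if $v>h_+$ at some time, this holds at all earlier times, and $x$ is monotone in the past. There are two cases.

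If $x\to-\infty$ in the past, each spatial period traversed changes $v^2/2$ by at most

$$2\pi-\int_{-\pi}^{\pi}\gamma h_+\,dx<2\pi-\int_{-\pi}^{\pi}(1+\cos x+\sin x)\,dx=0.$$

The velocity is then unbounded in the past, a contradiction.

Otherwise the solution starts from an equilibrium with $h_+=0$, which we may take to be $x=\pi$. This equilibrium is degenerate, so the decrease of $E$ gives $v^2=O(|x-\pi|^3)$. That contradicts $v>h_+\sim|x-\pi|$.

This proves the upper bound in Eq. (15). The lower bound follows from the reflection $x\to\pi-x$, $\theta\to\pi-\theta$, which preserves (H2).

By Eq. (15), $x$ cannot cross $\pi$ upwards or $0$ downwards, modulo $2\pi$. The solution is therefore bounded. Since $E$ decreases, it is an equilibrium or joins two different equilibria.

Let $d=|\theta|<\pi$. If $d>0$, the equilibria are the saddle $-d$ and the sink $d$, modulo $2\pi$. A nonconstant solution starts at a saddle, say $-d$, and stays in $(-2\pi,\pi)$. It must end at a sink, which lies in the interior of $D_0$ modulo $2\pi$.

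If $d=0$, a nonconstant solution starting at $0$ has $E<0$, hence $x<0$. It therefore tends to $-2\pi$ from the right. The inequalities (15) are then eventually strict, because the flow crosses both curves strictly inwards.

In either case, every such solution other than the rest point $-d$ eventually lies in the interior of $D_0$ modulo $2\pi$.

*Step 3: passage to the limit.* Suppose that (i) and (ii) both fail along a sequence $\omega\to0$. Centre time at an instant when (i) fails. A subsequence converges locally uniformly to a solution of Eq. (14), defined for all $t$ and with bounded velocity, which is not the rest point $-d$.

By Step 2, for small $\omega$ the trajectories enter $D_\omega$ within a bounded time of that instant. By Step 1 they stay there until $\theta=2\delta$.

Now centre time at $\theta=2\delta$. A further limit solves Eq. (14) with $d=2\delta$ and lies in $D_0$ for all negative times. It must start from the only equilibrium in $D_0$. That equilibrium is a sink, so the limit is constant. Hence (ii) holds for small $\omega$, a contradiction. ∎

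*Proof of Theorem 2.* By (H1), choose $\delta\in(0,\pi/8)$ with $\int_{2\delta}^{2\pi}\mu<0$. Put $U=\int_{2\pi-\delta}^{2\pi}\mu>0$ and fix $0<\epsilon<U/2$. The choice $\omega=2(S+\epsilon)/\ell$ means that $\sqrt T=e^{-(S+\epsilon)/\omega}$. Take $b$, $F_0$ and $x^*$ from Lemma 3.

Choose $0<\epsilon_1<\epsilon/(12\pi)$ so small that

$$\Lambda(\theta)=\int_{2\delta}^{\theta}(\mu+\epsilon_1)\,dx<0\qquad\text{for }2\delta<\theta\le5\pi/2.$$

This is possible by the choice of $\delta$ and the signs of $\mu$. Apply Lemmas 1 and 2 with $\epsilon_1$. Then take $\rho$ no larger than in Lemma 1, small compared with $\rho_0/C$ of Lemma 2, and such that $\int_\pi^{\pi+\rho}\mu<\epsilon/4$.

Start the stationary process at $\theta=-\pi$. By Eqs. (2) and (3), outside an event of probability $O(e^{-c/\omega})$,

$$|p|\le v_0+1,\qquad |M|\le m:=e^{-(S+\epsilon/2)/\omega}\qquad(-\pi\le\theta\le5\pi/2).$$

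Apply Lemma 1 to $X=2\pi-|\theta|$ on $[-\pi+\rho,\delta]$. It shows that alternative (i) of Lemma 4 has probability at most

$$Ce^{-(U-3\epsilon/2)/\omega}+CT/\omega=O(e^{-c/\omega}).$$

On the remaining event, (ii) holds. Shift $x$ by a multiple of $2\pi$, and let $z$ be its deviation from $x^*$ in the variables (5). Then $z=O(\rho)$ at $\theta=2\delta$, and

$$\dot z=[J(\theta)+O(\omega+|z|)]z+(M,0)^{\mathsf T}.$$

The integral of $\mu$ over any subinterval of $[2\delta,5\pi/2]$ is at most $S$. For as long as Lemma 2 applies, it gives

$$|z|\le C\rho\,e^{\Lambda(\theta)/\omega}+\frac C\omega\,m\,e^{(S+3\pi\epsilon_1)/\omega}\le C\rho\,e^{\Lambda(\theta)/\omega}+\frac C\omega e^{-\epsilon/(4\omega)}.$$

By the choice of $\rho$, this bound keeps Lemma 2 applicable to the end of the interval. Thus $|v-\dot x^*|=O(e^{-c/\omega})$ on the full period $\pi/2\le\theta\le5\pi/2$.

Equation (2) controls the velocity on the exceptional events. Hence $\mathbb E(v-\dot x^*)^2=O(e^{-c/\omega})$ uniformly over this period. Averaging Eq. (12) gives

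$$\bar v=\omega+O(\omega^3),\qquad\sigma^2=2\gamma_0^2\omega^4+O(\omega^5),\qquad1-\eta_S=2\gamma_0^2\omega^2+O(\omega^3).$$

These operating points are admissible for small $T$, so $\limsup(1-\eta^*)\ell^2\le8\gamma_0^2(S+\epsilon)^2$. Letting $\epsilon\to0$ and using Theorem 1 proves Eq. (7). ∎

Equation (12) also gives the input power, $P_{in}=\langle Fv\rangle=\gamma_0\omega^2+O(\omega^3)$. The efficiency defined through power, $\gamma_0\bar v^2/P_{in}$, therefore tends to one as well.

## V. Combined effect of inhomogeneity and asymmetry

We first make the conditions of Theorem 2 explicit. Condition (H2) holds whenever $\gamma_0(1-\lambda)>\sqrt2$.

If $\lambda\cos\phi\ge0$, then (H2) implies (H1). Indeed, for $0<x<\pi$ we then have $\gamma(-x)\ge\gamma(x)$ and $\gamma(x)^2>2\sin x$. The eigenvalue equation of $J$ gives

$$\mu(-x)<\frac{\sin x}{\gamma(-x)}\le\frac{\sin x}{\gamma(x)}=\min\Big\{\frac{\sin x}{\gamma(x)},\frac{\gamma(x)}2\Big\}\le-\mu(x),$$

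and integration yields (H1).

At fixed mean friction, the inhomogeneity enters the optimum only through

$$S(\lambda,\phi)=\int_0^\pi\Psi\big(\gamma_0[1+\lambda\sin(x+\phi)],\,\sin x\big)\,dx,\qquad\Psi(\gamma,r)=\tfrac12\big(\sqrt{\gamma^2+4r}-\gamma\big).$$

For $r>0$, $\Psi$ is convex and strictly decreasing in $\gamma$. Pairing $x$ with $\pi-x$ gives

$$S(\lambda,\phi)\ge\int_0^\pi\Psi\big(\gamma_0[1+\lambda\cos\phi\sin x],\,\sin x\big)\,dx\ge S(\lambda,0).$$

Moreover, $S(\lambda,0)$ decreases strictly with $\lambda$. The best phase is therefore $\phi=0$, which puts the largest friction on the barrier top. At this phase the friction alone would produce no current.

We can now compare the three ratchets, each optimised over its own admissible points.

**Corollary.** *Let $\gamma_0>\sqrt2$ and $0<\lambda<1-\sqrt2/\gamma_0$. Let $\eta^*_{\rm comb}$ be the optimum for the friction profile $(\gamma_0,\lambda,\phi=0)$, and let $\eta^*_{\rm asym}$ be the optimum for uniform friction $\gamma_0$. Let $\eta^*_{\rm inh}$ be the optimum under the constraint $b=0$, for any fixed friction profile. As $T\to0$,*

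$$\frac{1-\eta^*_{\rm comb}}{1-\eta^*_{\rm asym}}\to\Big(\frac{S(\lambda,0)}{S(0,0)}\Big)^2<1,\qquad\frac{1-\eta^*_{\rm comb}}{1-\eta^*_{\rm inh}}\to0.$$

*Proof.* Theorem 2 applies to the first two ratchets and gives the first limit. For $b=0$, the conclusion $b/\bar v\to\gamma_0/2$ of Theorem 1 is impossible. Hence $(1-\eta^*_{\rm inh})\ell^2\to\infty$, which gives the second limit. ∎

The two ingredients thus have different roles. A small, tuned asymmetry of the potential is necessary for a loss of order $1/\ln^2(1/T)$. The inhomogeneity lowers the coefficient of this loss by slowing the growth of fluctuations on the barrier.

For uniform friction $\gamma_0=2$ one finds $S=4-\pi$, so the coefficient is $32(4-\pi)^2\approx23.6$. For large $\gamma_0$,

$$\gamma_0S(\lambda,0)\to\int_0^\pi\frac{\sin x\,dx}{1+\lambda\sin x},$$

which falls from $2$ to $\pi-2$ as $\lambda$ goes from $0$ to $1$. In this limit the inhomogeneity reduces the optimal loss by a factor approaching $4/(\pi-2)^2\approx3.07$.

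## VI. Conclusion

The supremum of the stationary Stokes efficiency of the ratchet of Ref. [2] tends to one at low temperature, compared with about 0.75 found in earlier numerical searches on rocked inertial ratchets. No tailored waveform or prepared initial state is needed. Under (H1) and (H2) the approach to one is given exactly by Eq. (7). It is realised near the critical amplitude $F_0=1$, with $\omega\approx2S/\ln(1/T)$ and $b\approx\gamma_0\omega/2$. The advantage of the combination ratchet, observed by Saikia at particular parameters, holds at the optimum in the range given by the Corollary.

The results are asymptotic. The construction needs very low temperatures and a finely tuned amplitude, and it makes no prediction at the temperature $T=0.4$ used in Ref. [2]. At weak damping, such as $\gamma_0=0.12$, we have proved the upper bound on the efficiency and the necessary conditions of Theorem 1. Whether the efficiency can approach one there remains open.
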